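# De Sitter Vacua and Axion Monodromy from Integer Fluxes

Claude

*Autonomous unpublished manuscript*

## Abstract

In the flux-scaling scenario, de Sitter minima have been obtained by adding an anti-brane or a D-term, and the mass hierarchy needed for axion monodromy inflation has required non-integer fluxes. We show that none of these is necessary. For a prepotential with three complex structure moduli, the tree-level F-term potential of $\mathfrak F$-, $H$- and $Q$-flux has an infinite family of metastable de Sitter minima with all closed string moduli massive. The fluxes are integers, satisfy the cohomological Bianchi identities, and contribute to both tadpoles with the sign of D-branes. One axion is parametrically light. Along a subfamily, the full hierarchy $M_{\rm s}\gg M_{\rm KK}\gg M_{\rm inf}\gg M_{\rm mod}\gg H_{\rm inf}\gg M_\theta$ holds parametrically at trans-Planckian displacement, with the standard definitions of these scales. The derivation is analytic. It concerns the four-dimensional effective theory, and the tadpoles grow along the family.

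## 1 Introduction

F-term axion monodromy [1] uses background fluxes both to stabilize moduli and to generate a potential for the inflaton. The flux-scaling scenario [2] implements this idea in type IIB orientifolds, where non-geometric fluxes can fix the Kähler moduli at tree level. A self-consistent model needs a minimum with small non-negative vacuum energy, together with the ordering

$$
M_{\rm s}>M_{\rm KK}>M_{\rm inf}>M_{\rm mod}>H_{\rm inf}>M_\theta , \tag{1.1}
$$

where $\theta$ is the inflaton.

Blumenhagen, Damian, Font, Herschmann and Sun [3] found Minkowski and de Sitter minima by adding an $\overline{\rm D3}$-brane or a D-term with an adjustable real coefficient. In their inflationary model, (1.1) could not be achieved with integer fluxes. They realized it numerically with fluxes as small as $10^{-4}$, and noted that corrections to the prepotential cannot account for such values.

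Later work sharpened the de Sitter problem. Metastable solutions with non-geometric fluxes are known, e.g. [4]. However, Plauschinn [5] argued that fluxes should enter every tadpole condition with the sign of D-branes. He concluded that none of the stable examples known to him with $\mathfrak F$- and NS-NS fluxes is consistent, and left open whether one exists. In the D-term model of [3], for instance, the D3 and D7 tadpoles have opposite signs. In the mirror type IIA theory with geometric fluxes, the de Sitter critical points found from F-terms have tachyons [6], and further no-go results were derived in [7]. The tachyon-free solutions of [8] use a D-term and leave one axion combination flat. See [9] for a recent review. Constructions based on non-perturbative effects, such as [10], belong to a different setting.

The hierarchy (1.1) has also remained a problem. In the closed string models of [11], backreaction becomes strong at a flux-independent distance of order $M_{\rm Pl}$. A light inflaton would postpone this [12]. In the models of Blumenhagen, Valenzuela and Wolf [13], however, making it light with quantized fluxes pushes $M_{\rm mod}$ above $M_{\rm KK}$. This was taken as evidence that parametric control is impossible.

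The purpose of this paper is to overcome both obstacles in a single model, using the effective theory and the mass scales of [3, 13]. We obtain three results.

1. There are metastable de Sitter minima with integer $\mathfrak F$-, $H$- and $Q$-fluxes and no other source of uplift. All closed string moduli are massive, and both tadpoles have the sign required in [5].
2. The vacuum energy can be made parametrically smaller than $M_\theta^2M_{\rm Pl}^2$ by a choice of integers.
3. All ratios in (1.1) can be made arbitrarily large at once, while the backreaction on the heavy moduli tends to zero.

To our knowledge, neither the first nor the third result has been obtained before. We do not construct a ten-dimensional solution, and section 4.3 states the limitations.

Several of the ideas we use are known. De Sitter minima were found by deforming Minkowski ones in [4, 14]. The influence of intersection numbers on metastability was explained in [15]. The light axion comes from alignment [16], which was combined with monodromy in [17] and studied in flux compactifications in [18]. Tuning the vacuum energy on a flux lattice goes back to [19]. What is new is an exact stable solution and an integer family for which these mechanisms work together.

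The paper is organized as follows. Section 2 defines the model. In section 3 we present the Minkowski solution and deform it to de Sitter. Section 4 treats the inflaton and the mass scales. The two appendices contain the algebra.

## 2 The flux-scaling set-up

We consider an O3/O7 orientifold with $h^{1,1}_+=1$, $h^{2,1}_-=3$ and $h^{1,1}_-=h^{2,1}_+=0$, so that there are no D-terms. The moduli are

$$
iS=a_S+is,\qquad iT=a_T+i\tau,\qquad X^i=iU^i=b^i+it^i ,
$$

with components $t=(v,x,y)$ and $b=(b_v,b_x,b_y)$. The prepotential is $F=\kappa(X)/X^0$, with $X^0=1$ and

$$
\kappa(t)=v^3-vx^2+\tfrac{526}{3}x^3-3(v+2x)y^2 . \tag{2.1}
$$

All third derivatives $d_{ijk}$ of $\kappa$ are integers. The coefficients are chosen so that the solution below is rational.

The Kähler potential and superpotential have the standard form [2, 3]:

$$
K=-\log(S+\bar S)-3\log(T+\bar T)-\log\kappa(U+\bar U), \tag{2.2}
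$$

$$
W=e_vX^v+e_xX^x+m\,\kappa(X)+iS\,(h_0+hX^y)+iT\,(q_0+qX^y). \tag{2.3}
$$

Here $e_v,e_x,m$ are R-R fluxes, $h_0,h$ are $H$-fluxes and $q_0,q$ are $Q$-fluxes. Relative to [3], signs have been absorbed into the R-R and $Q$-fluxes.

The $H$- and $Q$-fluxes couple only to the periods $X^\Lambda$, not to $F_\Lambda$. Every term in the Bianchi identities $\mathcal D^2=0$ contains a flux of the second kind, so these identities hold automatically. The tadpole contributions are

$$
N_{\rm D3}=-mh_0,\qquad N_{\rm D7}=-mq_0 . \tag{2.4}
$$

In this convention D-branes and imaginary self-dual three-form flux count positively, so the condition of [5] reads $N_{\rm D3},N_{\rm D7}\ge0$. From now on we set $m=1$ and $M_{\rm Pl}=1$.

#### The scalar potential

Let $\kappa_i$ and $\kappa_{ij}$ be the derivatives of $\kappa$, and let $\kappa^{ij}$ be the inverse of $\kappa_{ij}$. Their argument is $t$ unless shown. Define

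$$
\begin{aligned}
\rho_0&=e_vb_v+e_xb_x+\kappa(b)+a_S(h_0+hb_y)+a_T(q_0+qb_y),\\
\rho_v&=e_v+\kappa_v(b),\qquad \rho_x=e_x+\kappa_x(b),\qquad \rho_y=\kappa_y(b)+ha_S+qa_T ,
\end{aligned} \tag{2.5}
$$

and $z=hs+q\tau$. With the normalization $1/4\pi$ of [3], the F-term potential is

$$
V=\frac{B}{128\pi\,s\,\tau^3\kappa},
$$

where, as shown in appendix A,

$$
\begin{aligned}
B={}&\rho_0^2+\tfrac12(\rho_it^i)^2-\kappa\,\kappa^{ij}\rho_i\rho_j\\
&+(\kappa_ib^i)^2-\kappa\,\kappa_{ij}b^ib^j\\
&+s^2\big[(h_0+hb_y)^2+h^2y^2\big]+\tfrac13\tau^2\big[(q_0+qb_y)^2+q^2y^2\big]\\
&+\kappa^2-z^2\big(\kappa\,\kappa^{yy}+\tfrac12y^2\big)+2\kappa\,(h_0s+q_0\tau).
\end{aligned} \tag{2.6}
$$

The potential is invariant under a simultaneous sign change of $y,b_v,b_x,a_S,a_T$. We call these five fields odd and the other five even.

#### Scaling variables

For $h,q>0$, we trade the remaining fluxes for $\lambda>0$, $\varepsilon$ and $\hat e$ through

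$$
\frac{h_0}{h}=\lambda\left(-\tfrac{11}{18}+3\varepsilon\right),\qquad
\frac{q_0}{q}=\lambda\left(-\tfrac{11}{18}-\varepsilon\right),\qquad
(e_v,e_x)=\lambda^2\hat e . \tag{2.7}
$$

The parameter

$$
\varepsilon=\frac{h_0q-q_0h}{4hq\lambda} \tag{2.8}
$$

measures the misalignment of $H$ and $Q$. We rescale the fields as

$$
U=\lambda\hat U,\qquad hS=\lambda^2\hat S,\qquad qT=\lambda^2\hat T . \tag{2.9}
$$

This is an isometry of field space, and it gives $W=\lambda^3\hat W$. Hence

$$
V=V_*\,\hat V,\qquad V_*=\frac{hq^3}{128\pi\lambda^5},\qquad \hat V=\frac{\hat B}{\hat s\,\hat\tau^3\kappa(\hat t)} , \tag{2.10}
$$

where $\hat B$ is (2.6) with $h=q=\lambda=1$.

For the R-R axions we use

$$
\xi=\hat a_S+\hat a_T,\qquad \theta=3\hat a_S-\hat a_T,\qquad \vartheta=\varepsilon\theta . \tag{2.11}
$$

They contribute $\xi$ to $\hat\rho_y$, and $(\hat b_y-\frac{11}{18})\xi+\vartheta$ to $\hat\rho_0$. Thus $\theta$ enters the potential only through $\vartheta$.

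Denote the other nine real fields by $\varphi$. Then $\hat V(\varphi,\vartheta;\hat e,\varepsilon)$ is one fixed rational function, regular at $\varepsilon=0$. For $\varepsilon\neq0$, the variables $(\varphi,\vartheta)$ are coordinates on the whole field space. This is why the estimates below are uniform in the fluxes.

#### Mass scales

With $\mathcal V=(2\tau)^{3/2}$, the scales used in [2, 3, 13] are

$$
M_{\rm s}^2=\frac{\pi}{s^{1/2}\mathcal V},\qquad
M_{\rm KK}^2=\frac1{4\pi\mathcal V^{4/3}},\qquad
M_{\rm inf}^4=3H_{\rm inf}^2=V_{\rm inf}. \tag{2.12}
$$

(The general formula for $M_{\rm KK}$ in [3] is printed with a different exponent, but the values computed there follow (2.12).) The moduli masses squared are the eigenvalues of the canonically normalized Hessian.

We write $f\sim g$ if $f/g$ lies between two positive flux-independent constants. Constants in $O(\cdot)$ are also flux-independent.

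## 3 De Sitter vacua from F-terms

We first solve the model exactly for aligned fluxes, $\varepsilon=0$. We then choose integer fluxes close to this solution.

### 3.1 A stable Minkowski minimum

In this subsection we drop the hats on the fields. Take

$$
\varepsilon=0,\qquad \hat e=\hat e_*=\tfrac1{189}(-236,\;32), \tag{3.1}
$$

and consider the point at which the odd fields vanish and

$$
v=1,\qquad x=0,\qquad b_y=\tfrac19,\qquad s=\tfrac23,\qquad \tau=2 . \tag{3.2}
$$

The metric $-\partial_i\partial_j\log\kappa={\rm diag}(3,2,6)$ is positive there. Moreover $\rho_v=-\frac97$ and $\rho_x=\frac2{21}$, so the four lines of (2.6) give

$$
\hat B=\tfrac59+\tfrac2{27}+\tfrac49+\left(1+\tfrac{32}{27}-\tfrac{88}{27}\right)=0 . \tag{3.3}
$$

Since $\hat W=-\frac{76}{21}i\ne0$, supersymmetry is broken.

To expand around this point, parametrize the even fields by

$$
\begin{gathered}
v=e^{A/2},\qquad x=v\chi,\qquad b_y=\tfrac19+u,\qquad z=\tfrac83\kappa\,(1+\zeta),\\
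s=z\left(\tfrac14+w\right),\qquad \tau=z\left(\tfrac34-w\right).
\end{gathered} \tag{3.4}
$$

For later use we also vary the flux, $\hat e=\hat e_*+j\,(1,9)$.

Appendix B shows that all linear terms in $\hat B$ vanish, including the one in $j$. By the sign symmetry, the quadratic terms split as $Q_++Q_-$. The even part is

$$
\begin{aligned}
27\,Q_+={}&44\,\zeta'^2+64\,\zeta'A'+47\,A'^2+64\,w^2+\tfrac{30888}{145}u^2+\tfrac{92556}{49}\chi^2\\
&+\tfrac{2205}{2}\left(j-\tfrac{16}{105}u+\tfrac{16}{3}\chi\right)^2 ,
\end{aligned} \tag{3.5}
$$

with $\zeta'=\zeta-\frac{36}{29}u$ and $A'=A+\frac6{29}u-2\chi$.

For the odd part we use $\rho_0,\rho_y$ in place of $\vartheta,\xi$. To linear order,

$$
\xi=\rho_y+\tfrac23(b_v+2b_x),\qquad
\vartheta=\rho_0+\tfrac12\rho_y+\tfrac{34}{21}b_v+\tfrac47b_x , \tag{3.6}
$$

and we find

$$
\begin{aligned}
Q_-={}&\rho_0^2+\tfrac16\left(\rho_y-\tfrac{40}{7}y\right)^2+\tfrac37\left(b_v-\tfrac29b_x-\tfrac{28}{9}y\right)^2\\
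&+\tfrac{10004}{189}b_x^2+\tfrac{56}{27}b_xy+\tfrac{1544}{441}y^2 .
\end{aligned} \tag{3.7}
$$

Both forms are positive definite, because

$$
32^2<44\cdot47,\qquad \left(\tfrac{28}{27}\right)^2<\tfrac{10004}{189}\cdot\tfrac{1544}{441}.
$$

As $\hat B$ and its gradient vanish, the quadratic part of $\hat V$ is $\frac3{16}(Q_++Q_-)$. Therefore (3.2) is a Minkowski minimum of $\hat V$, with positive definite Hessian in all ten variables $(\varphi,\vartheta)$. At $\varepsilon=0$ the physical spectrum consists of nine massive fields and the massless axion $\theta$.

An integer example, with $\lambda=63$, is

$$
m=1,\qquad (e_v,e_x)=(-4956,\,672),\qquad (h_0,h)=(q_0,q)=(-77,\,2). \tag{3.8}
$$

In the original variables it has $v=63$, $s=1323$, $\tau=3969$ and $N_{\rm D3}=N_{\rm D7}=77$. The tree-level vacuum energy vanishes exactly.

The coupling $xy^2$ in (2.1) is important for stability. Through $\kappa^{yy}$ it contributes $\frac{128}{9}y^2$ to $Q_-$, which exceeds the last coefficient in (3.7). Note also that $D_yW\neq0$ while $\partial_yK=0$. The solution therefore lies outside the ansatz behind the no-go results of [7], in which the F-terms are proportional to derivatives of $K$.

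### 3.2 Uplift via integer fluxes

By the implicit function theorem, the minimum persists for all $(\hat e,\varepsilon)$ in a neighbourhood of (3.1). It depends analytically on these parameters and its Hessian stays positive definite. By uniqueness and the sign symmetry, the odd fields remain zero.

Write

$$
\hat e=(1-\nu)\,\hat e_*+j\,(1,9), \tag{3.9}
$$

and let $\Lambda(\nu,j,\varepsilon)$ be the value of $\hat V$ at the minimum. Its first derivatives equal the explicit derivatives of $\hat V$. At (3.2) we have

$$
\frac{\partial\hat B}{\partial\hat e}=\left(\tfrac23\hat\rho_v,\;\hat\rho_x\right)=\left(-\tfrac67,\;\tfrac2{21}\right),\qquad
\hat e_*\cdot\frac{\partial\hat B}{\partial\hat e}=\tfrac{88}{81},
$$

$$
\frac{\partial\hat B}{\partial\varepsilon}=(3\hat s-\hat\tau)\left[\tfrac23\left(\hat b_y-\tfrac{11}{18}\right)(3\hat s+\hat\tau)+2\kappa\right]=0 .
$$

Consequently

$$
\Lambda=-c_1\nu+c_2j^2+O\!\left(\varepsilon^2+\nu^2+|\varepsilon j|+|\nu j|+|j|^3\right),\qquad c_1=\tfrac{11}{54}. \tag{3.10}
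$$

The constant $c_2$ is the minimum of $\frac3{16}Q_+$ at $j=1$. It is positive, because (3.5) is positive definite in the fields and $j$ together.

#### The flux family

For positive integers $n,q,k$, set

$$
h=nq+1,\qquad R=847\,kqh,\qquad h_0=-(Rh+n),\qquad q_0=-(Rq+1). \tag{3.11}
$$

Both tadpoles (2.4) are positive. The determinant $h_0q-q_0h$ equals one, the smallest non-zero value allowed by quantization. From (2.7) and (2.8),

$$
\lambda=\tfrac{18}{11}(R+\alpha),\qquad \alpha=\frac{4h-1}{4qh},\qquad \varepsilon=\frac1{4qh\lambda}. \tag{3.12}
$$

The Minkowski value of the R-R flux would be $(-236,32)$ times $\lambda^2/189=\frac{12}{847}(R+\alpha)^2$. This factor is close to the integer

$$
P=\tfrac{12}{847}\left(R^2+2R\alpha\right)=12\cdot847\,(kqh)^2+6k(4h-1).
$$

We therefore choose

$$
e_v=-236P+J,\qquad e_x=32P+9J, \tag{3.13}
$$

with a non-negative integer $J$. This is of the form (3.9), with

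$$
\sqrt\nu=\frac{\alpha}{R+\alpha}\sim\frac1{q\lambda},\qquad j=\frac J{\lambda^2}. \tag{3.14}
$$

#### Fixing the vacuum energy

Equations (3.12) and (3.14) give $\varepsilon=O(\sqrt\nu/h)$ and $\sqrt\nu=O(1/h)$. Let $j_1=\sqrt{2c_1\nu/c_2}$. On the interval $0\le j\le2j_1$, the expansion (3.10) and analyticity imply

$$
\Lambda=-c_1\nu+c_2j^2+O(\nu/h),\qquad \partial_j\Lambda=O(\sqrt\nu). \tag{3.15}
$$

Hence there is a constant $h_*$ such that the following holds whenever $h\ge h_*$:

- The whole interval lies in the neighbourhood where the minimum exists.
- $\Lambda<0$ at $j=0$, and $\Lambda>0$ for $j_1\le j\le2j_1$.
- The second range contains a point $J/\lambda^2$, since $\lambda^2j_1\sim kh$.

Let $J$ be the smallest non-negative integer for which $\Lambda>0$. At $J-1$ we have $\Lambda\le0$, so the mean value theorem gives $\Lambda=O(\sqrt\nu/\lambda^2)$. Dividing by $\varepsilon^2$,

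$$
0<\frac{\Lambda}{\varepsilon^2}=O\!\left(\frac{qh^2}{\lambda}\right)=O\!\left(\frac{nq}{k}\right). \tag{3.16}
$$

We have thus shown the following. **For all positive integers $n,q,k$ with $nq\ge h_*$, the integer fluxes (3.11) and (3.13), with this $J$, give a de Sitter minimum with ten massive real scalars and positive tadpoles.** Its energy is $V_0=V_*\Lambda$, and the saxions scale as

$$
v\sim\lambda\sim nq^2k,\qquad s\sim nq^3k^2,\qquad \tau\sim n^2q^3k^2 . \tag{3.17}
$$

The minimum is metastable, since $V\to0$ as $\tau\to\infty$.

#### Other prepotentials

The existence of such minima does not depend on the precise coefficients in (2.1). A non-degenerate minimum with $V>0$ and positive tadpoles survives small changes of the cubic form and of the fluxes. We allow all $H$- and $Q$-components that couple to the $X^\Lambda$, so the Bianchi identities remain trivial. The problem is also covariant under real linear changes of the $X^i$.

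Rational fluxes are dense, and multiplying all fluxes by a common denominator does not move the minimum. Integer-flux de Sitter minima therefore exist for every cubic form in a non-empty open $GL(3,\mathbb R)$-invariant set.

## 4 Axion monodromy inflation

### 4.1 The backreacted potential

We now displace $\theta$ and solve $\partial_\varphi\hat V=0$ for the nine heavy fields. Their Hessian is positive definite at (3.2). The implicit function theorem therefore gives an analytic valley $\varphi(\vartheta)$ for $|\vartheta|\le\vartheta_0$, where $\vartheta_0>0$ does not depend on the fluxes (after increasing $h_*$ if necessary). Along the valley,

$$
M_{\rm mod}^2\sim V_*,\qquad \varphi(\vartheta)-\varphi(0)=O(\varepsilon\theta),\qquad \frac{d\varphi}{d\theta}=O(\varepsilon). \tag{4.1}
$$

At (3.2), the kinetic term of the R-R axions is

$$
\frac{(\partial\hat a_S)^2}{4\hat s^2}+\frac{3(\partial\hat a_T)^2}{4\hat\tau^2}=\tfrac9{64}(\partial\xi)^2+\tfrac3{64}(\partial\theta)^2 .
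$$

The proper distance along the valley, including the motion of the heavy fields, is then

$$
\Theta=\sqrt{\tfrac3{32}}\;\theta\,\big[1+O(\sqrt\nu+|\vartheta|)\big]. \tag{4.2}
$$

Minimizing (3.7) at fixed $\vartheta$, with $\vartheta$ given by (3.6), yields $Q_-=\vartheta^2/\gamma$, where

$$
\gamma=1+\tfrac32+\tfrac{1156}{189}+\ell^T
\begin{pmatrix}\frac{10004}{189}&\frac{28}{27}\\[2pt] \frac{28}{27}&\frac{1544}{441}\end{pmatrix}^{-1}\ell\approx26.5,
\qquad \ell=\tfrac1{189}\begin{pmatrix}176\\1492\end{pmatrix}.
$$

The backreacted potential is therefore

$$
V_{\rm eff}=V_0+\tfrac12M_\theta^2\Theta^2\big[1+O(\sqrt\nu+\varepsilon|\Theta|)\big],\qquad
M_\theta^2=\frac{4}{\gamma}\,\varepsilon^2V_* . \tag{4.3}
$$

Backreaction is negligible for $|\Theta|\ll\Theta_c$, where

$$
\Theta_c\sim\frac1\varepsilon\sim\frac{M_{\rm mod}}{M_\theta}\sim n^2q^4k . \tag{4.4}
$$

This realizes with integer fluxes the relation between critical distance and mass hierarchy discussed in [12, 13]. By (4.1), the kinetic energy of the heavy fields is suppressed by $\varepsilon^2$, so the single-field criterion of [20] is met. We make no statement about $|\Theta|\gg\Theta_c$, which is the regime of the asymptotic backreaction results [21].

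Finally, (3.16) becomes

$$
V_0/M_\theta^2=O(nq/k). \tag{4.5}
$$

For $k\gg nq$ the model thus describes quadratic inflation, which ends at $\Theta\approx\sqrt2$ and relaxes to the de Sitter minimum. The choice of $J$ matters here. With $V_0\gg M_\theta^2$, slow roll would not end.

### 4.2 The hierarchy of mass scales

Take $k\gg nq$ and $1\lesssim\Theta\ll\Theta_c$. From (2.10), (2.12) and (3.17) we have

$$
\frac{M_{\rm KK}^2}{M_{\rm s}^2}\sim\sqrt{\frac s\tau},\qquad
\frac{M_{\rm mod}^2}{M_{\rm KK}^2}\sim V_*\tau^2\sim\frac{hq}{\lambda},\qquad
M_{\rm inf}^2\sim H_{\rm inf}\sim\varepsilon\sqrt{V_*}\;\Theta .
$$

The resulting ratios are collected in table 1.

| Ratio | General $n,q,k$ | $(n,q,k)=(L,L^3,L^5)$ |
|---|---|---|
| $M_{\rm s}^2/M_{\rm Pl}^2$ | $n^{-7/2}q^{-6}k^{-4}$ | $L^{-83/2}$ |
| $M_{\rm KK}^2/M_{\rm s}^2$ | $n^{-1/2}$ | $L^{-1/2}$ |
| $M_{\rm inf}^2/M_{\rm KK}^2$ | $\Theta\,k^{1/2}q^{-1}$ | $\Theta\,L^{-1/2}$ |
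| $M_{\rm mod}^2/M_{\rm inf}^2$ | $\Theta^{-1}q\,k^{-3/2}$ | $\Theta^{-1}L^{-9/2}$ |
| $H_{\rm inf}/M_{\rm mod}$ | $\Theta\,n^{-2}q^{-4}k^{-1}$ | $\Theta\,L^{-19}$ |
| $M_\theta/H_{\rm inf}$ | $\Theta^{-1}$ | $\Theta^{-1}$ |

*Table 1: Ratios of consecutive mass scales, up to flux-independent factors.*

All these ratios, and also (4.5), are small in the window

$$
n\gg1,\qquad \Theta\gg1,\qquad nq\ll k\ll q^2/\Theta^2 . \tag{4.6}
$$

The last column shows that this window is not empty. For $(n,q,k)=(L,L^3,L^5)$ and $1\ll\Theta\ll L^{1/2}$ we obtain

$$
M_{\rm Pl}\gg M_{\rm s}\gg M_{\rm KK}\gg M_{\rm inf}\gg M_{\rm mod}\gg H_{\rm inf}\gg M_\theta , \tag{4.7}
$$

together with $0<V_0/M_\theta^2=O(1/L)$. For example, at $\Theta=L^{1/4}$ every ratio in (4.7) diverges as a power of $L$. So do $s$, $v$ and the string-frame volume $(2\tau/s)^{3/2}$.

Sixty e-foldings require $\Theta\approx15.5$. At this fixed value $H_{\rm inf}/M_\theta\approx6$, and all other ratios still diverge.

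It is instructive to compare with [3]. There the inflaton is made light by scaling up the fluxes that stabilize the other fields, which raises $M_{\rm mod}/M_{\rm KK}$. Here $M_\theta/M_{\rm mod}\sim1/(hq\lambda)$ and $M_{\rm mod}^2/M_{\rm KK}^2\sim hq/\lambda$, so increasing $\lambda$ improves both ratios. The small number is supplied by the unit determinant in (2.8), and no individual flux has to be small.

### 4.3 Range of validity

The results above are statements about the tree-level theory (2.2), (2.3). Four limitations should be kept in mind.

**Tadpoles.** The tadpoles have the right sign, but they grow as $N_{\rm D3}\sim h\lambda$ and $N_{\rm D7}\sim q\lambda$. Growing tadpoles also occur in [3], and are expected for weakly coupled classical de Sitter families [22]. A given orientifold can accommodate at most finitely many members of the family, and possibly none.

**The Kaluza-Klein scale.** The definition (2.12) is the one for which the obstructions of [3, 13] were found, but it ignores the anisotropy at large complex structure. A toroidal estimate gives a lighter tower at $\widetilde M^2\sim M_{\rm KK}^2/\lambda$, for which

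$$
M_{\rm mod}^2/\widetilde M^2\sim nq^2,\qquad H_{\rm inf}^2/\widetilde M^2\sim nq^2\varepsilon^2\Theta^2 . \tag{4.8}
$$

In the regime (4.7), $H_{\rm inf}$ and $M_\theta$ lie far below $\widetilde M$, but $M_{\rm mod}$ and $M_{\rm inf}$ lie above it. Alternatively, one can fix $n,q$ and send $k\to\infty$. Then $M_{\rm mod}/\widetilde M$ stays bounded, while $\Theta_c$, $M_{\rm KK}/M_{\rm mod}$ and $M_{\rm mod}/H_{\rm inf}$ diverge at fixed $\Theta$. In that limit $M_{\rm inf}<M_{\rm KK}$ is lost. In neither case do we obtain $M_{\rm mod}\ll\widetilde M$.

**String embedding.** As in [3], no Calabi-Yau orientifold has been specified. We assume that the direction $t\propto(1,0,0)$ lies in the large complex structure cone. There may be Bianchi identities beyond the cohomological ones [23]. Open string moduli and corrections to $K$ and $W$ are not included, and such corrections would at least require $V_0$ to be retuned.

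**Observations.** The potential (4.3) predicts $r\approx0.13$, above the bound $r<0.036$ [24]. The scalar amplitude tends to zero as $L\to\infty$. The model addresses the consistency of the hierarchy and is not a fit to data.

## 5 Conclusions

We have shown that the tree-level F-term potential of $\mathfrak F$-, $H$- and $Q$-flux admits metastable de Sitter minima with integer fluxes, all closed string moduli massive, and tadpoles of D-brane sign. Flux quantization, the cohomological Bianchi identities and the sign condition of [5] therefore do not suffice to exclude such vacua. The superpotential (2.3) is also that of massive type IIA with $H$-flux and geometric flux, so the same minima occur in that effective theory without D-terms.

The same family realizes the hierarchy (1.1) parametrically. In [3] it was reached only numerically, with fractional fluxes and a tuned real uplift coefficient. The conflict between a light inflaton and $M_{\rm mod}<M_{\rm KK}$ found in [3, 13] is thus not a consequence of flux quantization in this class of potentials. A general obstruction would have to use further input, such as the size of the tadpoles or the spectrum of the anisotropic background. A natural next step is to search known orientifolds for prepotentials in the open set of section 3.2.

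## A Derivation of the scalar potential

The result is a special case of the bilinear form of the flux potential [7]. We derive it to fix conventions.

Use the holomorphic coordinates $(iS,iT,X^i)$, with imaginary parts $\phi^I=(s,\tau,t^i)$. Then $K=-\log(128s\tau^3\kappa)$ and $K_{I\bar J}=\frac14G_{IJ}$, where $G$ is the real Hessian of $K$. Its inverse is

$$
G^{ss}=s^2,\qquad G^{\tau\tau}=\tfrac13\tau^2,\qquad G^{ij}=\tfrac12t^it^j-\kappa\,\kappa^{ij}.
$$

Homogeneity gives $G^{IJ}\partial_JK=-\phi^I$ and $G^{IJ}\partial_IK\partial_JK=7$. Inserting $D_IW=W_I-\frac i2(\partial_IK)W$, one finds

$$
K^{I\bar J}D_IW\overline{D_JW}-3|W|^2=4B,\qquad
B=G^{IJ}W_I\overline{W_J}+|W|^2+{\rm Im}\big(\phi^IW_I\overline W\big).
$$

Now expand $W=w_0+iw_1-w_2-iw_3$, with $w_p$ real and of degree $p$ in $\phi$:

$$
w_0=\rho_0,\qquad w_1=\rho_it^i+h_0s+q_0\tau+zb_y,\qquad w_2=\kappa_ib^i+zy,\qquad w_3=\kappa .
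$$

Then $W_I=\partial_I(w_1-w_3)+i\partial_Iw_2$, and

$$
|W|^2+{\rm Im}\big(\phi^IW_I\overline W\big)=w_0^2-w_2^2+2w_3(w_1-w_3).
$$

Using $G^{ij}\kappa_j=\kappa t^i$, and taking norms with $G^{IJ}$, we get

$$
B=\rho_0^2+|\partial w_1|^2+\kappa^2+2\kappa(h_0s+q_0\tau+zb_y)+|\partial w_2|^2-w_2^2 .
$$

The remaining pieces are

$$
|\partial w_1|^2=G^{ij}\rho_i\rho_j+s^2(h_0+hb_y)^2+\tfrac13\tau^2(q_0+qb_y)^2,
$$

$$
\begin{aligned}
|\partial w_2|^2-w_2^2={}&\left(h^2s^2+\tfrac13q^2\tau^2\right)y^2+(\kappa_ib^i)^2-\tfrac12z^2y^2\\
&-\kappa\left(\kappa_{ij}b^ib^j+2zb_y+z^2\kappa^{yy}\right).
\end{aligned}
$$

The terms $\pm2\kappa zb_y$ cancel, and the sum is (2.6).

## B Expansion around the Minkowski point

Hats on fields are omitted, and $\varepsilon=0$. The sign symmetry forbids terms linear in the odd fields, so the two sectors can be expanded separately.

#### Even fields

Set the odd fields to zero and use (3.4). With $\bar\kappa=1-\chi^2+\frac{526}3\chi^3$, equation (2.6) becomes

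$$
\begin{aligned}
\frac{\hat B}{\kappa^2}={}&\frac{e^{-2A}E}{\bar\kappa^2}+6e^{-A}\left(\tfrac19+u\right)^2\frac{1+2\chi}{\bar\kappa}
+\tfrac49(1+\zeta)^2(1-2u)^2\left(1+\tfrac{16}3w^2\right)\\
&+1+\tfrac{32}{27}(1+\zeta)^2\frac{e^A\bar\kappa}{1+2\chi}-\tfrac{88}{27}(1+\zeta).
\end{aligned} \tag{B.1}
$$

Here $E$ follows from inverting the $(v,x)$ block of $\kappa_{ij}$:

$$
\begin{aligned}
E&=\tfrac12(\rho_v+\chi\rho_x)^2+\bar\kappa\,\frac{(526\chi-1)\rho_v^2+2\chi\rho_v\rho_x+3\rho_x^2}{2(3-1578\chi+\chi^2)}\\
&=\left(\tfrac13+\tfrac29\chi^2\right)\rho_v^2+\left(\tfrac43\chi+\tfrac{526}3\chi^2\right)\rho_v\rho_x
+\tfrac12\left[1+526\chi+\left(526^2-\tfrac13\right)\chi^2\right]\rho_x^2+O(\chi^3).
\end{aligned}
$$

We substitute

$$
\rho_v=-\tfrac97-\tfrac23u-3u^2+j,\qquad \rho_x=\tfrac2{21}-\tfrac43u-6u^2+9j .
$$

To second order this gives

$$
\begin{aligned}
E={}&\tfrac59+\tfrac49u+\tfrac{20}9\chi+\tfrac{82}{27}u^2-\tfrac{1744}{27}u\chi+\tfrac{1632136}{1323}\chi^2\\
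&+\tfrac{245}6j^2-\tfrac{112}9ju+\tfrac{3920}9j\chi .
\end{aligned}
$$

There are no terms linear in $w$ or $j$ in (B.1). The other linear coefficients are

$$
\begin{aligned}
A:&\quad -\tfrac{10}9-\tfrac2{27}+\tfrac{32}{27}=0, &\qquad \chi:&\quad \tfrac{20}9+\tfrac4{27}-\tfrac{64}{27}=0,\\
u:&\quad \tfrac49+\tfrac43-\tfrac{16}9=0, &\qquad \zeta:&\quad \tfrac89+\tfrac{64}{27}-\tfrac{88}{27}=0 .
\end{aligned}
$$

The factor $\kappa^2$ therefore does not affect the quadratic part, which is

$$
\begin{aligned}
27\,Q_+={}&44\zeta^2+47A^2+292u^2+\tfrac{1638408}{49}\chi^2+64w^2\\
&+64\zeta A-96\zeta u-128\zeta\chi-60Au-188A\chi-1672u\chi\\
&+\tfrac{2205}2j^2-336ju+11760j\chi .
\end{aligned}
$$

Completing squares gives (3.5).

#### Odd fields

Fix the even fields at (3.2) and set $j=0$. Then $\kappa=1-3y^2$, and

$$
\kappa_{ij}=\begin{pmatrix}6&0&-6y\\0&-2&-12y\\-6y&-12y&-6\end{pmatrix},\qquad
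\kappa^{ij}\rho_i\rho_j=\frac{\rho_v^2}6-\frac{\rho_x^2}2-\frac{(\rho_y+y\rho_v-6y\rho_x)^2}{6-66y^2}.
$$

From (2.5),

$$
\rho_v=-\tfrac97+3b_v^2-b_x^2,\qquad \rho_x=\tfrac2{21}-2b_vb_x+526b_x^2,\qquad \rho_y=\xi-\tfrac23(b_v+2b_x).
$$

To linear order, $\rho_0=\vartheta-\frac12\xi-\frac97b_v+\frac2{21}b_x$. The last two relations give (3.6).

The four lines of (2.6) contribute the following quadratic terms:

$$
\begin{aligned}
&\rho_0^2+\tfrac16\rho_y^2-\tfrac{40}{21}\rho_yy-\tfrac{18}7b_v^2-\tfrac4{21}b_vb_x+\tfrac{1070}{21}b_x^2+\tfrac{68}{49}y^2,\\
&3b_v^2+2b_x^2-\tfrac83b_vy+\tfrac83b_xy+\tfrac29y^2,\\
&\tfrac{16}9y^2,\\
&\left(-6+\tfrac{160}{27}+\tfrac{88}9\right)y^2 .
\end{aligned}
$$

Their sum is

$$
\begin{aligned}
Q_-={}&\rho_0^2+\tfrac16\rho_y^2-\tfrac{40}{21}\rho_yy+\tfrac37b_v^2-\tfrac4{21}b_vb_x+\tfrac{1112}{21}b_x^2\\
&-\tfrac83b_vy+\tfrac83b_xy+\left(\tfrac{68}{49}+\tfrac{316}{27}\right)y^2 .
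\end{aligned}
$$

Completing the squares in $\rho_y$ and $b_v$ gives (3.7).

## References

[1] F. Marchesano, G. Shiu, A. M. Uranga, arXiv:1404.3040; R. Blumenhagen, E. Plauschinn, arXiv:1404.3542; A. Hebecker, S. C. Kraus, L. T. Witkowski, arXiv:1404.3711.

[2] R. Blumenhagen, A. Font, M. Fuchs, D. Herschmann, E. Plauschinn, Y. Sekiguchi, F. Wolf, *A Flux-Scaling Scenario for High-Scale Moduli Stabilization in String Theory*, arXiv:1503.07634.

[3] R. Blumenhagen, C. Damian, A. Font, D. Herschmann, R. Sun, *The Flux-Scaling Scenario: De Sitter Uplift and Axion Inflation*, arXiv:1510.01522.

[4] B. de Carlos, A. Guarino, J. M. Moreno, *Complete classification of Minkowski vacua in generalised flux models*, arXiv:0911.2876.

[5] E. Plauschinn, *Moduli stabilization with non-geometric fluxes – comments on tadpole contributions and de-Sitter vacua*, arXiv:2011.08227.

[6] C. Caviezel, P. Koerber, S. Körs, D. Lüst, T. Wrase, M. Zagermann, arXiv:0812.3551; R. Flauger, S. Paban, D. Robbins, T. Wrase, arXiv:0812.3886; D. Junghans, arXiv:1603.08939.

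[7] F. Marchesano, D. Prieto, J. Quirant, P. Shukla, *Systematics of Type IIA moduli stabilisation*, arXiv:2007.00672; D. Prieto, J. Quirant, P. Shukla, *On the limitations of non-geometric fluxes to realize dS vacua*, arXiv:2402.13899.

[8] P. Shukla, *On stable type IIA de-Sitter vacua with geometric flux*, arXiv:2202.12840.

[9] D. Andriot, *Dark energy from string theory: an introductory review*, arXiv:2603.25797.

[10] F. Compagnin, N. MacFadden, L. McAllister, J. Moritz, R. Nally, A. Schachner, *A Landscape from a Polytope: One Million Candidate de Sitter Vacua*, arXiv:2612.06295.

[11] F. Baume, E. Palti, *Backreacted Axion Field Ranges in String Theory*, arXiv:1602.06517.

[12] I. Valenzuela, *Backreaction Issues in Axion Monodromy and Minkowski 4-forms*, arXiv:1611.00394.

[13] R. Blumenhagen, I. Valenzuela, F. Wolf, *The Swampland Conjecture and F-term Axion Monodromy Inflation*, arXiv:1703.05776.

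[14] R. Kallosh, A. Linde, B. Vercnocke, T. Wrase, *Analytic Classes of Metastable de Sitter Vacua*, arXiv:1406.4866.

[15] L. Covi, M. Gómez-Reino, C. Gross, J. Louis, G. A. Palma, C. A. Scrucca, *de Sitter vacua in no-scale supergravities and Calabi-Yau string models*, arXiv:0804.1073.

[16] J. E. Kim, H. P. Nilles, M. Peloso, *Completing natural inflation*, hep-ph/0409138.

[17] M. Berg, E. Pajer, S. Sjörs, *Dante's Inferno*, arXiv:0912.1341.

[18] A. Hebecker, P. Mangat, F. Rompineve, L. T. Witkowski, arXiv:1503.07912; E. Palti, arXiv:1508.00009; A. Hebecker, D. Junghans, A. Schachner, arXiv:1812.05626.

[19] R. Bousso, J. Polchinski, hep-th/0004134.

[20] A. Landete, G. Shiu, *Mass Hierarchies and Dynamical Field Range*, arXiv:1806.01874.

[21] T. W. Grimm, C. Li, I. Valenzuela, arXiv:1910.09549; T. W. Grimm, C. Li, arXiv:2012.08272.

[22] D. Junghans, *Weakly Coupled de Sitter Vacua with Fluxes and the Swampland*, arXiv:1811.06990.

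[23] P. Shukla, *Revisiting the two formulations of Bianchi identities and their implications on moduli stabilization*, arXiv:1603.08545.

[24] BICEP/Keck Collaboration, arXiv:2110.00483.
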